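# A short proof of Guilhot's theorem on admissible subsets in affine Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guilhot proved that, in an affine Hecke algebra with arbitrary positive parameters, the terms of degree $L(v)$ in $T_{w_0t_\lambda v}T_{t_\tau}$ are indexed by certain admissible subsets in the sense of Lenart and Postnikov. We give a short proof from textbook facts on Coxeter groups. We project each alcove walk to the dominant chamber, where folds and changes of chamber both lower its direction in the Bruhat order. The theorem is then the equality case of one telescoping inequality. The same inequality gives the associated expansion in the Kazhdan–Lusztig basis.

## 1. Introduction

Lusztig [L83] proved that a Weyl character $\mathsf s_\tau$, viewed as a central element of the affine Hecke algebra, satisfies $C_{w_0}\mathsf s_\tau=C_{w_0t_\tau}$. Knop [K] extended this to unequal parameters. The coefficients of $C_{w_0t_\lambda}\mathsf s_\tau$ in the Kazhdan–Lusztig basis are therefore tensor product multiplicities.

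Guilhot [G18] showed that these coefficients count the terms of degree $L(v)$ in the products $T_{w_0t_\lambda v}T_{t_\tau}$, $v\in W_0$. His main theorem [G18, Theorem 5.5] identifies these terms with the maximal $\lambda$-dominant admissible subsets. This explains the tensor product rule of Lenart and Postnikov [LP], a discrete form of Littelmann's rule [Li], inside Kazhdan–Lusztig theory.

**Previous proofs.** The only proof of this theorem known to us is Guilhot's. It rests on a separate theorem bounding the degrees of structure constants [G08, Theorem 2.4]. After five auxiliary statements, it proceeds by induction along the folds, applying that bound to a truncated product at each stage. A second pass, with equal parameters, shows that the resulting Bruhat chain is saturated. The Kazhdan–Lusztig expansion [G18, Corollary 5.12] also uses the estimate [G14, Proposition 5.3] and the boundedness of the structure constants of the Kazhdan–Lusztig basis.

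Related gallery and path descriptions, for the spherical Hecke algebra and for tensor products, are due to Gaussent–Littelmann [GL], Kapovich–Millson [KM], Schwer [S] and Ram [R].

**What is new.** We prove both directions of Guilhot's theorem, for all positive weight functions, from two short lemmas and one chain of inequalities (Section 3).

- No degree bound is imported. The chain proves the bound and determines its equality case together.
- Each condition in the theorem is read off from equality in the chain. There are no truncated products and no second pass.
- The translation $t_\tau$ may be replaced by any element whose alcove is dominant. As a result, the Kazhdan–Lusztig expansion needs no further estimates (Section 4).

**Sources of the ideas.** Projecting paths to the dominant chamber is the method of [KM]. The decrease of directions along a *positively folded* walk is well known; see [R, Remark 4.4] and [GP, §6.2]. The walks in Guilhot's theorem can change chamber, and need not be positively folded. Our observation is that, after projection, a change of chamber is one more fold: it lowers the direction but contributes nothing to the degree.

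## 2. Setting and statement

### Alcoves and weights

Let $\Phi$ be an irreducible reduced root system, with a choice of positive roots. Let $W_0$ be its Weyl group, $w_0$ the longest element, and $\mathcal C$ the open dominant chamber. We regard coroots as linear forms. The *walls* are the hyperplanes $H_{\alpha,m}=\{\alpha^\vee=m\}$, for $\alpha\in\Phi$ and $m\in\mathbb Z$. The fundamental alcove is
$$A=\{0<\alpha^\vee<1\ \text{ for all }\alpha>0\}.$$
Let $W_a$ be the affine Weyl group, generated by the set $S$ of reflections in the faces of $A$.

Let $L:S\to\mathbb Z_{>0}$ take equal values on conjugate generators, and extend it additively along reduced words. The weight $L(H)$ of a wall is $L(s)$, where $s\in S$ is conjugate to the reflection in $H$. Put $L(\alpha)=\max_m L(H_{\alpha,m})$. As in [G18], the origin is chosen so that
$$L(H_{\alpha,0})=L(\alpha)\qquad(\alpha\in\Phi).\tag{1}$$
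This is automatic unless $W_a$ has type $\tilde C_r$ (including $\tilde C_1=\tilde A_1$) and its two end nodes have different weights. In that *exceptional case*, (1) says that the heavier end node belongs to $W_0$.

Let $P$ be the lattice of $L$-weights of [G18]. It is the root lattice in the exceptional case and the weight lattice otherwise. Put $P^+=P\cap\overline{\mathcal C}$ and
$$W=P\rtimes W_0=W_a\rtimes\Pi,$$
where $\Pi$ is the stabiliser of $A$. The length $\ell$ and the Bruhat order extend to $W$ as usual. Write $t_\lambda$ for translation by $\lambda$, and $\theta:W\to W_0$ for the linear part. Put
$$X=\{y\in W: yA\subset\mathcal C\}.$$
This set contains $t_\tau$ for every $\tau\in P^+$.

We use the following standard facts [H, §§4.4–4.5, 5.7–5.8].

**(F1)** The length $\ell(x)$ is the number of walls separating $A$ from $xA$. The gallery of a reduced word for $x$ crosses each of them once, and crosses no other wall. For $s\in S$, the only wall separating $xA$ from $xsA$ is the mirror of $xsx^{-1}$. We have $xs<x$ if and only if $xsA$ and $A$ lie on the same side of this wall.

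**(F2)** For $u\in W_0$ and $\beta>0$, we have $us_\beta<u$ if and only if $u\beta<0$. In that case, deleting a suitable letter from a reduced word for $u$ gives a word for $us_\beta$. Every word has a reduced subword representing the same element.

### Walks

Fix $y\in X$ and a reduced expression $y=s_1\cdots s_n\pi$, with $s_k\in S$ and $\pi\in\Pi$. Put $y_k=s_1\cdots s_k$. Let $H_{\beta_k,N_k}$, with $\beta_k>0$, be the wall between $y_{k-1}A$ and $y_kA$. Its weight is $L(s_k)$, so
$$L(s_k)\le L(\beta_k).\tag{2}$$
By (F1), this wall has $A$ and $y_{k-1}A$ on one side, and $y_kA$ and $yA$ on the other. Since $A$ and $yA$ lie in $\mathcal C$, we get $N_k\ge1$ and
$$N_k-1<\beta_k^\vee<N_k\ \text{ on }y_{k-1}A,\qquad \beta_k^\vee>N_k\ \text{ on }y_kA.\tag{3}$$

For $x\in W$ and $J\subseteq\{1,\dots,n\}$, the *$J$-walk from $x$* is the sequence $x_0,\dots,x_n$ given by
$$x_0=x,\qquad x_k=\begin{cases}x_{k-1}&\text{if }k\in J\quad\text{(a fold)},\\ x_{k-1}s_k&\text{if }k\notin J.\end{cases}$$
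Let $y^J$ be the element obtained by deleting the letters $s_k$, $k\in J$, from the expression for $y$. Thus $x_n\pi=xy^J$. Put
$$\mathfrak I(x)=\{J:\ x_{k-1}s_k<x_{k-1}\text{ for all }k\in J\},\qquad d(J)=\sum_{k\in J}L(s_k).$$

The Hecke algebra $\mathcal H$ has a $\mathbb Z[q,q^{-1}]$-basis $(T_x)_{x\in W}$, with $T_xT_\pi=T_{x\pi}$ for $\pi\in\Pi$ and
$$T_xT_s=\begin{cases}T_{xs}&\text{if }xs>x,\\ T_{xs}+(q^{L(s)}-q^{-L(s)})T_x&\text{if }xs<x.\end{cases}$$
Multiplying one letter at a time gives
$$T_xT_y=\sum_{J\in\mathfrak I(x)}\xi_J\,T_{xy^J},\qquad \xi_J=\prod_{k\in J}\bigl(q^{L(s_k)}-q^{-L(s_k)}\bigr).\tag{4}$$
The leading term of $\xi_J$ is $q^{d(J)}$.

### The theorem

Following [G18], call $J=\{i_1<\dots<i_p\}$ *admissible* if
$$1<s_{\beta_{i_p}}<s_{\beta_{i_p}}s_{\beta_{i_{p-1}}}<\dots<s_{\beta_{i_p}}\cdots s_{\beta_{i_1}}=:v_J\tag{5}$$
is a saturated Bruhat chain, that is, the length rises by one at each step. An admissible subset $J$ is

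- *maximal* if $L(s_k)=L(\beta_k)$ for all $k\in J$;
- *$\lambda$-dominant*, for $\lambda\in P^+$, if all alcoves $x_kA$ of the $J$-walk from $t_\lambda v_J$ lie in $\mathcal C$.

**Theorem.** *Let $y\in X$ have a fixed reduced expression, and let $\lambda\in P^+$.*

**(a)** *Let $c,v\in W_0$ and $J\in\mathfrak I(ct_\lambda v)$. Then $d(J)\le L(v)$. If equality holds, then $J$ is admissible, maximal and $\lambda$-dominant, and $v=v_J$.*

**(b)** *If $J$ is admissible, maximal and $\lambda$-dominant, then $J\in\mathfrak I(w_0t_\lambda v_J)$ and $d(J)=L(v_J)$.*

Guilhot's Theorem 5.5 is the case $y=t_\tau$, $c=w_0$. Indeed, his set $\mathfrak I^{\max}_{\lambda,v,\tau}$ is $\{J\in\mathfrak I(w_0t_\lambda v):d(J)=L(v)\}$.

*A convention.* In [G18] the alcoves of a walk are listed from $k=1$, whereas we include $k=0$. This does not affect $\lambda$-dominance. If $n=0$, then $x_0A=\lambda+A\subset\mathcal C$. Otherwise, suppose $x_1A\subset\mathcal C$ but $x_0A\not\subset\mathcal C$. Some $H_{\alpha,0}$ separates these alcoves, and it contains $\lambda$ because $\lambda\in\overline{x_0A}\cap\overline{\mathcal C}$. But the only wall between them is $x_0H_{\beta_1,N_1}$, which misses $\lambda=x_0(0)$ because $N_1\ge1$.

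## 3. Proof of the theorem

**Lemma 1.** *Let $u\in W_0$ and $\beta>0$ satisfy $us_\beta<u$. Then $L(\beta)\le L(u)-L(us_\beta)$, with equality if and only if $\ell(us_\beta)=\ell(u)-1$.*

*Proof.* The letter deleted in (F2) is conjugate to $s_\beta$, so it has weight $L(\beta)$ by (1). The remaining word has total weight $L(u)-L(\beta)$ and contains a reduced word for $us_\beta$. All letters have positive weight. Hence $L(us_\beta)\le L(u)-L(\beta)$, with equality exactly when the remaining word is reduced. ∎

Now take any subset $J$ and any $J$-walk $(x_k)$. Define $c_k\in W_0$ by $x_kA\subset c_k\mathcal C$, and put
$$g_k=c_k^{-1}x_ky_k^{-1},\qquad z_k=\theta(g_k),\qquad K=J\cup\{k:c_k\ne c_{k-1}\}.$$
The alcoves $c_k^{-1}x_kA$ form the projection of the walk to $\mathcal C$. The map $g_k$ carries $y_kA$ to the $k$-th projected alcove, and we think of $z_k$ as the direction of the projected walk.

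**Lemma 2.**

1. *We have $z_k=z_{k-1}s_{\beta_k}$ for $k\in K$, and $z_k=z_{k-1}$ for $k\notin K$.*
2. *If $J\in\mathfrak I(x_0)$, then $z_k<z_{k-1}$ for all $k\in K$.*
3. *The converse of part 2 holds if $c_k=w_0$ for all $k$.*

*Proof.* If $k\notin K$, then $g_k=g_{k-1}$. If $k\in K$, we claim that $c_k^{-1}x_k=c_{k-1}^{-1}x_{k-1}$. This is clear for $k\in J$. For $k\in K\setminus J$ the walk changes chamber, so the wall it crosses contains $0$. The reflection $r$ in that wall then lies in $W_0$, and $x_k=rx_{k-1}$, $c_k=rc_{k-1}$. This proves the claim. It gives $g_k=g_{k-1}\,y_{k-1}y_k^{-1}$, and $y_{k-1}y_k^{-1}$ is the reflection in $H_{\beta_k,N_k}$. Part 1 follows.

Fix $k\in K$ and put $\gamma=z_{k-1}\beta_k$. Applying $g_{k-1}$ to (3) gives an integer $m$ such that
$$m-1<\gamma^\vee<m\ \text{ on }c_{k-1}^{-1}x_{k-1}A,\qquad \gamma^\vee>m\ \text{ on }c_{k-1}^{-1}x_{k-1}s_kA.$$
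The first of these alcoves lies in $\mathcal C$, where $\gamma^\vee$ has the sign of $\gamma$. So (F2) and (F1) give, respectively,
$$z_k<z_{k-1}\iff\gamma<0\iff m\le0,\tag{6}$$
$$x_{k-1}s_k<x_{k-1}\iff\gamma^\vee>m\ \text{ on }c_{k-1}^{-1}A.\tag{7}$$

For part 2, if $k\in J$ then (7) forces $m\le0$, because $0$ lies in the closure of $c_{k-1}^{-1}A$. If $k\in K\setminus J$, the wall crossed contains $0$, so $m=0$. In both cases (6) gives $z_k<z_{k-1}$.

For part 3, suppose $z_k<z_{k-1}$. By (6), $\gamma^\vee>0\ge m$ on $w_0A$. So (7) gives $x_{k-1}s_k<x_{k-1}$. ∎

**Proof of (a).** Consider the $J$-walk from $x_0=ct_\lambda v$, and put $b=c^{-1}c_0$. Then $\lambda+vA\subset b\,\mathcal C$ and $z_0=b^{-1}v$. A positive coroot that is negative on $b\,\mathcal C$ is negative on $\lambda+vA$. Since $\lambda$ is dominant, it is also negative on $vA$. So every wall separating $A$ from $bA$ separates $A$ from $vA$. By (F1), $\ell(v)=\ell(b)+\ell(b^{-1}v)$, and hence
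$$L(v)=L(b)+L(z_0).$$

Combining this with (2) and Lemmas 1 and 2, we obtain
$$d(J)\ \le\ \sum_{k\in J}L(\beta_k)\ \le\ \sum_{k\in K}L(\beta_k)\ \le\ L(z_0)-L(z_n)\ \le\ L(z_0)\ \le\ L(v).\tag{8}$$
The third inequality is the telescoping sum of $L(\beta_k)\le L(z_{k-1})-L(z_k)$ over $k\in K$. This proves the bound.

The five inequalities in (8) are equalities exactly when, respectively:

- (E1) $L(s_k)=L(\beta_k)$ for all $k\in J$;
- (E2) $K=J$, that is, $c_0=c_1=\dots=c_n$;
- (E3) $\ell(z_k)=\ell(z_{k-1})-1$ for all $k\in K$;
- (E4) $z_n=1$;
- (E5) $b=1$, that is, $c_0=c$ and $z_0=v$.

Suppose all five hold. By (E2), (E4) and Lemma 2, the distinct terms of $z_n,z_{n-1},\dots,z_0$ form the chain (5). This chain is saturated by (E3), and ends at $v$ by (E5). Thus $J$ is admissible and $v=v_J$. It is maximal by (E1). Finally, $(c^{-1}x_k)$ is the $J$-walk from $t_\lambda v_J$, and its alcoves lie in $\mathcal C$ by (E2) and (E5). So $J$ is $\lambda$-dominant. ∎

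**Proof of (b).** Consider the $J$-walk from $x_0=w_0t_\lambda v_J$. By $\lambda$-dominance, $c_k=w_0$ for all $k$. Hence $K=J$ and $z_0=v_J$. By Lemma 2(1), the $z_k$ descend the saturated chain (5) to $z_n=1$, one step for each $k\in J$. By Lemma 2(3), $J\in\mathfrak I(x_0)$. Since $J$ is maximal, all of (E1)–(E5) hold with $c=w_0$ and $v=v_J$. So (8) gives $d(J)=L(v_J)$. ∎

## 4. The Kazhdan–Lusztig expansion

We now deduce [G18, Corollary 5.12]. We follow Guilhot's strategy of reducing modulo negative powers of $q$. Part (a) of the theorem supplies the only estimate needed.

Let $\mathcal H_{\le0}=\bigoplus_x\mathbb Z[q^{-1}]T_x$ and $\mathcal H_{<0}=q^{-1}\mathcal H_{\le0}$. The bar involution is the ring automorphism with $\bar q=q^{-1}$ and $\overline{T_x}=T_{x^{-1}}^{-1}$. We use two basic properties of the Kazhdan–Lusztig basis [L03, Theorems 5.2 and 6.6]. They pass from $W_a$ to $W$ on setting $C_{w\pi}=C_wT_\pi$.

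**(K1)** $C_w=\sum_{x\le w}p_{x,w}T_x$ is the unique bar-invariant element of $T_w+\mathcal H_{<0}$. In particular, a bar-invariant element of $\mathcal H_{<0}$ is zero.

**(K2)** If $s\in S$ and $ws<w$, then $C_wT_s=q^{L(s)}C_w$. Equivalently, $p_{xs,w}=q^{-L(s)}p_{x,w}$ whenever $xs<x$. The same holds on the left.

The sets $X$ and $w_0X$ consist of the shortest and the longest elements, respectively, of the cosets $W_0x$. So (K2) gives, for $y\in X$,
$$C_{w_0}=\sum_{v\in W_0}q^{-L(v)}T_{w_0v},\qquad C_{w_0y}=C_{w_0}\mathsf h_y,\quad\text{where }\ \mathsf h_y=\sum_{y'\in X}p_{w_0y',w_0y}T_{y'}.$$

**Corollary.** *For $\lambda\in P^+$ and $y\in X$,*
$$C_{w_0t_\lambda}\mathsf h_y=\sum_J C_{w_0t_\lambda v_Jy^J},$$
*where $J$ runs over the maximal $\lambda$-dominant admissible subsets.*

*Proof.* An element $x$ is longest in $xW_0$ if and only if $x^{-1}A\subset-\mathcal C$. Hence $w=w_0t_\lambda$ is such an element. Every such $x$ has the form $ct_\nu$ with $c\in W_0$ and $\nu=-x^{-1}(0)\in P^+$. Summing over these $x$ and over $y'\in X$, (K2) gives
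$$C_w\mathsf h_y=\sum_{x,y'}p_{x,w}\,p_{w_0y',w_0y}\sum_{v\in W_0}q^{-L(v)}T_{xv}T_{y'}.$$
Each inner sum lies in $\mathcal H_{\le0}$, by (4) and part (a) of the theorem applied to $y'$. Its coefficient is $1$ if $(x,y')=(w,y)$, and lies in $q^{-1}\mathbb Z[q^{-1}]$ otherwise. Therefore, by (4) and the theorem,
$$C_w\mathsf h_y\equiv\sum_{v\in W_0}q^{-L(v)}T_{wv}T_y\equiv\sum_JT_{wv_Jy^J}\equiv\sum_JC_{wv_Jy^J}\pmod{\mathcal H_{<0}}.$$

By (K1), it remains to show that $C_w\mathsf h_y$ is bar-invariant. By (K2),
$$C_wC_{w_0}=\kappa\,C_w,\qquad \kappa=\sum_{v\in W_0}q^{L(w_0)-2L(v)}.$$
The scalar $\kappa$ is nonzero, and the substitution $v\mapsto w_0v$ shows that it is bar-invariant. Now
$$\kappa\,C_w\mathsf h_y=C_wC_{w_0}\mathsf h_y=C_wC_{w_0y}\tag{9}$$
is bar-invariant. Since $\mathcal H$ is free over $\mathbb Z[q,q^{-1}]$, we may cancel $\kappa$. ∎

Finally, take $y=t_\tau$ with $\tau\in P^+$. In the proof of (b), the element $g_n=t_\lambda v_Jy^Jy^{-1}$ has linear part $z_n=1$. So $v_Jt_\tau^J$ is a translation, which we write as $t_{\mu(J)}$.

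To restate the corollary with Weyl characters we use, as [G18] does, the theorem recalled in the introduction [L83; K, §6]. It says that the Weyl character $\mathsf s_\tau$, evaluated in the Bernstein elements of $\mathcal H$, is central and satisfies $C_{w_0}\mathsf s_\tau=C_{w_0t_\tau}$. In the exceptional case, $\mathsf s_\tau$ must be taken for the root system of type $C_r$ whose weight lattice is $P$, as in [K]. This theorem was not used above.

With $w=w_0t_\lambda$, equation (9) gives
$$\kappa\,C_w\mathsf s_\tau=C_wC_{w_0}\mathsf s_\tau=C_wC_{w_0t_\tau}=\kappa\,C_w\mathsf h_{t_\tau}.$$
We obtain Guilhot's formula
$$C_{w_0t_\lambda}\mathsf s_\tau=C_{w_0t_\lambda}\mathsf h_{t_\tau}=\sum_JC_{w_0t_{\lambda+\mu(J)}},$$
where $J$ runs over the maximal $\lambda$-dominant admissible subsets.
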